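\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}

\title{A short proof that every right-angled Artin group has finite index in some $\Out(A_\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wiedmer's theorem that every right-angled Artin group embeds in the outer automorphism group of another one as a normal subgroup with quotient $(\Z/2\Z)^N$. A single construction, carried out in the complement graph, covers all cases, and the embedding is given by a formula. We use only the Laurence--Servatius generators and the description of the centraliser of a vertex. For a group with $n$ generators, the construction also lowers $N$ from $2n+9$ to $n+O(\log n)$.
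\end{abstract}

\section{Introduction}
A finite graph $\Gamma$ determines a right-angled Artin group $A_\Gamma$, which has a generator for each vertex and a commutation relation for each edge. The groups $\Out(A_\Gamma)$ include $\GL_n(\Z)$ and $\Out(F_n)$; see \cite{Vog} for a survey. Day and Wade asked which of them have a right-angled Artin subgroup of finite index \cite[Question 1.1]{DW}. The converse question, which right-angled Artin groups arise as such subgroups, appears in \cite[Question 3.4]{WB}. Wiedmer showed that they all do.

\begin{thmA}[Wiedmer \cite{Wie}]
Let $\Lambda$ be a finite graph. There is a finite graph $\Gamma$ such that $\Out(A_\Gamma)$ has a finite-index subgroup isomorphic to $A_\Lambda$. One can arrange that this subgroup is normal with quotient $(\Z/2\Z)^N$ for some $N$.
\end{thmA}

Our aim is a simpler proof. We obtain the strongest form given in \cite{Wie}, in which the subgroup is the group $\PSO(A_\Gamma)$ of pure symmetric outer automorphisms and $\Gamma$ has no non-trivial graph automorphisms. This is Theorem \ref{thm:main} below.

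Wiedmer's proof is the only earlier one that we know of. It identifies $\PSO(A_\Gamma)$ by computing support graphs and applying the classification of Day--Wade \cite[Theorem 5.12]{DW}, which in turn rests on a presentation due to Toinet \cite{Toi} and Koban--Piggott \cite{KP}. Finite index comes from a condition of Wade--Br\"uck \cite[Appendix A]{WB}, checked in a $9\times9$ table. A second construction removes the graph automorphisms, and three further graphs, found by computer, deal with the cases where $\Lambda$ has one or two vertices.

We keep Wiedmer's idea of placing $\Lambda$ in $\Gamma$ so that the stars of its vertices all cut off the same edge, while no other star separates. We then make two changes. First, we construct the complement of $\Gamma$, and attach a cycle to the auxiliary vertices by disjoint edges. This one cycle prevents unwanted separating stars and also serves to exclude transvections and graph automorphisms. No table, second construction or exceptional graph is needed. Second, we let each $g\in A_\Lambda$ act by conjugating the two ends of the edge that is cut off. This is visibly a homomorphism from $A_\Lambda$, and a centraliser argument shows that it is injective. We therefore need neither the theorem of Day--Wade nor a presentation of any automorphism group.

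Automorphisms of this form are twists of a splitting, as in \cite{Lev}. For free products, they underlie Wade's Join Lemma \cite{WB}, which realises certain direct products as finite-index subgroups. Centralisers are used in a similar way in \cite[Section 2]{DW} to show that an automorphism is not inner. We tell the vertices of $\Lambda$ apart by labelling them with subsets of an auxiliary set. This is a common device for building asymmetric graphs (see for example \cite[Appendix A]{CL}), and a version with pairs occurs in \cite{Wie}.

Section \ref{sec:prelim} fixes notation and states the two classical results that we use. Section \ref{sec:main} contains the construction and the whole proof, followed by a bound on the index. Section \ref{sec:conclusion} records a consequence and a question.

\section{Preliminaries}\label{sec:prelim}
\subsection{Graphs}
All graphs are finite and simple. For a vertex $w$ of $\Gamma$, let $\lk_\Gamma(w)$ be its set of neighbours and let $\st_\Gamma(w)=\lk_\Gamma(w)\cup\{w\}$. The subgraph induced on the vertices outside $\st_\Gamma(w)$ is denoted by $\Gamma-\st_\Gamma(w)$.

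The complement $\Delta$ of $\Gamma$ has the same vertices, and two distinct vertices are adjacent in $\Delta$ exactly when they are not adjacent in $\Gamma$. The two graphs have the same automorphisms. The vertex set of $\Gamma-\st_\Gamma(w)$ is $\lk_\Delta(w)$, and taking complements of sets gives
\begin{equation}\label{eq:complement}
\lk_\Gamma(u)\subseteq\st_\Gamma(w)\iff\lk_\Delta(w)\subseteq\st_\Delta(u).
\end{equation}

\subsection{Right-angled Artin groups}
We set
\[A_\Gamma=\langle V(\Gamma)\mid uw=wu\text{ for }\{u,w\}\in E(\Gamma)\rangle.\]
For $U\subseteq V(\Gamma)$, killing the generators outside $U$ retracts $A_\Gamma$ onto $\langle U\rangle$. It follows that $\langle U\rangle$ is the right-angled Artin group of the subgraph induced on $U$, and that $\langle U\rangle\cap\langle W\rangle=\langle U\cap W\rangle$ for all $U,W\subseteq V(\Gamma)$. We also need the simplest case of Servatius's centraliser theorem.

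\begin{lem}[\cite{Ser}]\label{lem:centraliser}
The centraliser of a vertex $w$ in $A_\Gamma$ is $\langle\st_\Gamma(w)\rangle$.
\end{lem}

The other result that we quote is the standard generating set, on which \cite{Wie} relies as well.

\begin{thm}[Laurence \cite{Lau}, Servatius \cite{Ser}]\label{thm:generators}
The following automorphisms generate $\Aut(A_\Gamma)$. Each fixes the vertices that are not mentioned.
\begin{itemize}
\item Transvections: $u\mapsto uw$ or $u\mapsto wu$, where $u\neq w$ and $\lk_\Gamma(u)\subseteq\st_\Gamma(w)$.
\item Partial conjugations by a vertex $w$: $u\mapsto w^{-1}uw$ for all $u$ in one component of $\Gamma-\st_\Gamma(w)$.
\item Graph automorphisms: permutations of the vertices that preserve $\Gamma$.
\item Inversions: $u\mapsto u^{-1}$ for one vertex $u$.
\end{itemize}
\end{thm}

\subsection{Pure symmetric outer automorphisms}
The subgroup $\PSO(A_\Gamma)\leq\Out(A_\Gamma)$ consists of the outer automorphisms that fix the conjugacy class of every vertex. Let $\Inv\leq\Out(A_\Gamma)$ be generated by the classes of the inversions, and let $N=|V(\Gamma)|$. The inversions are commuting involutions that change the signs of the coordinates of the abelianisation $\Z^N$, whereas $\PSO(A_\Gamma)$ acts trivially on $\Z^N$. Hence
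\begin{equation}\label{eq:inv}
\Inv\cong(\Z/2\Z)^N\qquad\text{and}\qquad\PSO(A_\Gamma)\cap\Inv=1.
\end{equation}

\section{Realising \texorpdfstring{$A_\Lambda$}{a RAAG} as a finite-index subgroup of \texorpdfstring{$\Out(A_\Gamma)$}{Out(RAAG)}}\label{sec:main}
We prove Theorem A in the following more precise form.

\begin{thm}\label{thm:main}
Every graph $\Lambda$ is an induced subgraph of a graph $\Gamma$ such that
\begin{enumerate}
\item $\PSO(A_\Gamma)\cong A_\Lambda$,
\item $\Out(A_\Gamma)=\PSO(A_\Gamma)\rtimes\Inv$, so that the quotient by $\PSO(A_\Gamma)$ is the finite group $(\Z/2\Z)^N$ with $N=|V(\Gamma)|$, and
\item the identity is the only graph automorphism of $\Gamma$.
\end{enumerate}
\end{thm}

Write $V=V(\Lambda)$ and $n=|V|$. Fix integers $2\leq r<k$ with $\binom{k}{r}\geq n$; for instance, $r=2$ and $k=n+3$ will do. Take three sets of new vertices
\[X=\{b_1,b_2\},\qquad S=\{b_3,\dots,b_{k+2}\},\qquad C=\{c_0,c_1,\dots,c_{k+2}\}.\]
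Choose pairwise distinct $r$-element subsets $S_v\subseteq S$ for $v\in V$, and note that none of them contains another. Let $\Delta$ be the graph on $V\cup S\cup X\cup C$ with the following edges (see Figure \ref{fig:delta}):
\begin{itemize}
\item the edges of the complement of $\Lambda$;
\item the edges from each $v\in V$ to the vertices of $S_v$;
\item all edges between $X$ and $V\cup S$;
\item the cycle $c_0c_1\cdots c_{k+2}c_0$ and the \emph{spokes} $\{b_i,c_i\}$ for $1\leq i\leq k+2$.
\end{itemize}
We define $\Gamma$ to be the complement of $\Delta$. The subgraph of $\Gamma$ induced on $V$ is then $\Lambda$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=left:{$c_0$}] (c0) at (-1.2,0) {};
\foreach \j/\x in {1/0,2/1.3,3/4,4/5.5,5/7}{
  \node[dot,label=above right:{$c_{\j}$}] (c\j) at (\x,0) {};
  \node[dot,label=right:{$b_{\j}$}] (b\j) at (\x,1.4) {};
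  \draw (b\j)--(c\j);
}
\draw (c0)--(c5);
\draw (c0) to[bend right=18] (c5);
\foreach \j/\x in {1/4,2/5.5,3/7}{
  \node[dot,label=above:{$v_{\j}$}] (v\j) at (\x,2.9) {};
}
\draw (b3)--(v1)--(b4) (b3)--(v2)--(b5) (b4)--(v3)--(b5) (v1)--(v2);
\draw[dashed,rounded corners] (-0.4,1) rectangle (2.1,1.8);
\draw[dashed,rounded corners] (3.5,1) rectangle (7.8,3.6);
\draw[line width=3pt] (2.1,1.4)--(3.5,1.4);
\node at (0.85,2.15) {$X$};
\node at (8.2,2.9) {$V$};
\node at (8.2,1.4) {$S$};
\node at (8.2,0) {$C$};
\end{tikzpicture}
\caption{The complement $\Delta$ of $\Gamma$ when $\Lambda$ is the path $v_1v_3v_2$, with $k=3$ and $r=2$. The thick line stands for all edges between the two boxes.}
\label{fig:delta}
\end{figure}

In $\Delta$, the set $C$ induces a cycle of length at least six. The only edges leaving it are the spokes, and these are pairwise disjoint. This has two consequences.
\begin{enumerate}
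\item[(a)] No triangle of $\Delta$ contains a vertex of $C$.
\item[(b)] If $u\in C$, then $\st_\Delta(u)$ has at most one vertex outside $C$. If $u\notin C$, then $\st_\Delta(u)$ has at most one vertex in $C$.
\end{enumerate}

The next three lemmas determine which of the generators in Theorem \ref{thm:generators} exist for $\Gamma$.

\begin{lem}\label{lem:components}
If $w\notin V$, then $\Gamma-\st_\Gamma(w)$ is connected. If $w\in V$, then it has exactly two components, one of which is $X$.
\end{lem}

\begin{lem}\label{lem:transvections}
If $\lk_\Gamma(u)\subseteq\st_\Gamma(w)$, then $u=w$.
\end{lem}

\begin{lem}\label{lem:asymmetric}
Every graph automorphism of $\Gamma$ is the identity.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:components}]
Recall that $\Gamma-\st_\Gamma(w)$ has vertex set $\lk_\Delta(w)$. If $w\notin V$, this set contains a vertex of $C$. By (a), that vertex is adjacent in $\Gamma$ to every other vertex of $\lk_\Delta(w)$, which gives connectedness.

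If $w\in V$, then $\lk_\Delta(w)$ consists of $X$, of $S_w$ and of some vertices $v\in V\setminus\{w\}$. In $\Gamma$, the set $X$ spans an edge and has no neighbours in $V\cup S$, so it is a component. The remaining vertices form a single component: in $\Gamma$, the set $S_w$ is a clique and each such $v$ is adjacent to the vertices of the non-empty set $S_w\setminus S_v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transvections}]
We work in $\Delta$, where $\lk_\Delta(w)\subseteq\st_\Delta(u)$ by \eqref{eq:complement}. If $w\in C$, then $\st_\Delta(u)$ contains both neighbours of $w$ on the cycle. Thus $u\in C$ by (b), and $u=w$ because the cycle is induced and has length greater than four.

Now let $w\notin C$. Then $\lk_\Delta(w)$ contains $X$ or $S$, so $u\notin C$ by (b). If $w=b_i$, then $c_i\in\st_\Delta(u)$, which forces $u=b_i$. If $w\in V$, then $\st_\Delta(u)$ contains $X\cup S_w$, and so at least two vertices from each of $X$ and $S$. There are no edges within $X$ or within $S$, so $u\notin X\cup S$. Hence $u\in V$ and $S_w\subseteq S_u$, which gives $u=w$.
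\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:asymmetric}]
We again work in $\Delta$. The two vertices of $X$ have degree $n+k+1$, and all other vertices have degree at most $\max(n+3,n+r+1)\leq n+k$. An automorphism $\sigma$ therefore preserves $X$. It then preserves the set $V\cup S$ of common neighbours of $b_1$ and $b_2$, and so also the remaining set $C$.

Now $\sigma$ fixes $c_0$, the only vertex of degree two. It fixes $c_1$, the only neighbour of $c_0$ with a neighbour in $X$. Hence it fixes the cycle pointwise, and by following the spokes we see that it fixes every $b_i$. Finally, each $v\in V$ is determined by its set $S_v$ of neighbours in $S$, so it is fixed too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 3 is Lemma \ref{lem:asymmetric}. For $g\in A_\Lambda=\langle V\rangle\leq A_\Gamma$, define
\[\varphi_g(u)=\begin{cases}g^{-1}ug&\text{if }u\in X,\\ u&\text{if }u\in V(\Gamma)\setminus X.\end{cases}\]
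This respects the relations of $A_\Gamma$. Indeed, an edge of $\Gamma$ with exactly one end in $X$ has its other end in $C$, and every vertex of $C$ commutes with all of $V$, hence with $g$. Since $\varphi_g$ fixes $A_\Lambda$ pointwise, we have $\varphi_g\circ\varphi_h=\varphi_{gh}$. So each $\varphi_g$ is an automorphism, and we obtain a homomorphism
\[\Phi\colon A_\Lambda\longrightarrow\PSO(A_\Gamma),\qquad g\longmapsto[\varphi_g].\]

We first show that $\Phi$ is injective. Suppose that $\varphi_g$ is conjugation by $h\in A_\Gamma$. Then $h$ commutes with every vertex $w\notin X$, so Lemma \ref{lem:centraliser} gives $h\in\langle\bigcap_{w\notin X}\st_\Gamma(w)\rangle$. This intersection is empty, because in $\Delta$ every vertex has a neighbour in $S\cup C$. Thus $h=1$, so $g$ commutes with $b_1$. As $V$ is disjoint from $\st_\Gamma(b_1)$, we get $g\in\langle V\rangle\cap\langle\st_\Gamma(b_1)\rangle=1$.

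Let $H$ be the image of $\Phi$. By Lemma \ref{lem:components}, a partial conjugation by $w\notin V$ is inner. For $w\in V$ there are two partial conjugations by $w$; one is $\varphi_w$, and their product is inner. So $H$ contains the classes of all partial conjugations. By Lemmas \ref{lem:transvections} and \ref{lem:asymmetric}, there are no transvections and no non-trivial graph automorphisms. Theorem \ref{thm:generators} now shows that $H$ and $\Inv$ generate $\Out(A_\Gamma)$.

Every inversion $\iota$ preserves $A_\Lambda$, and evaluating on vertices gives
\begin{equation}\label{eq:action}
\iota\circ\varphi_g\circ\iota^{-1}=\varphi_{\iota(g)}.
\end{equation}
Hence $H$ is normal and $\Out(A_\Gamma)=H\cdot\Inv$. Since $H\leq\PSO(A_\Gamma)$, it follows from \eqref{eq:inv} that $H=\PSO(A_\Gamma)$ and that the product is semidirect. This proves parts 1 and 2.
\end{proof}

We end this section with the index. For $n\geq3$, the asymmetric graph of \cite{Wie} gives index $2^{2n+9}$, and \cite[Section 4]{Wie} suggests looking for smaller graphs and smaller indices. Both come from choosing $k$ and $r$ economically.

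\begin{cor}\label{cor:index}
For the graph $\Gamma$ above, $A_\Lambda$ has index $2^N$ in $\Out(A_\Gamma)$, where $N=n+2k+5$. With the smallest admissible $k$, we have $N\leq2n+9$ for all $n\geq2$, and
\[N\leq n+2\log_2n+O(\log\log n)\qquad\text{as }n\to\infty.\]
\end{cor}

\begin{proof}
The sets $V$, $S$, $X$ and $C$ have $n$, $k$, $2$ and $k+3$ elements. For $n\geq2$, the choice $r=2$ and $k=\lfloor n/2\rfloor+2$ is admissible, since $\binom{k}{2}\geq2k-3\geq n$. This gives the first bound. For the second, take $r=\lceil k/2\rceil$ and use $\binom{k}{r}\geq2^k/(k+1)$.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}
The proof determines the whole outer automorphism group. By \eqref{eq:action},
\[\Out(A_\Gamma)\cong\bigl(A_\Lambda\rtimes(\Z/2\Z)^n\bigr)\times(\Z/2\Z)^{2k+5},\]
where $(\Z/2\Z)^n$ acts by inverting the generators of $A_\Lambda$. The first factor is the right-angled Coxeter group in which Davis and Januszkiewicz \cite{DJ} embed $A_\Lambda$ with finite index.

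The number of vertices that we add to $\Lambda$ grows with $n$ only because the labels $S_v$ have to be distinct. It would be interesting to know whether a different construction could prove Theorem A with $|V(\Gamma)|\leq n+O(1)$.

\end{document}
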